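\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\Q}{\mathsf Q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\sc Close Frequencies and Resonant Pairs\\ for Arithmetic Random Waves}
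\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cammarota, Maffucci, Marinucci and Rossi computed the limiting correlation between the nodal length of Arithmetic Random Waves and the number of nodal intersections with a static curve, for energy levels $n$ whose frequencies are at least $n^{1/4+\delta}$ apart. We compute this correlation for every energy level of large multiplicity and every curve of finite type. The formula contains a new term, produced by close pairs of frequencies. The earlier limit holds for all static curves if and only if the Riesz energy of the frequencies tends to zero, and it fails along a sequence of the form $n=m^2+1$. We also determine the partial correlations of the three Lipschitz--Killing curvatures, and show that their resonant pairs are given by explicit algebraic curves, as the same authors conjectured.
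\end{abstract}

\section{Introduction}

Arithmetic Random Waves are the Gaussian Laplace eigenfunctions of the flat torus \cite{ORW}. The variance of their nodal length was found in \cite{KKW}, and the limit law in \cite{MPRW}, where the fourth Wiener chaos was shown to dominate. Rudnick and Wigman \cite{RW} studied the number of intersections of the nodal set with a fixed curve. They observed that the leading term of its variance vanishes for certain curves, now called \emph{static}; circles are examples. For such curves Rossi and Wigman \cite{RoW} obtained the variance and the limit law, assuming that the frequencies of the wave are at distance $\gg n^{1/4+\delta}$ from each other.

Under the same separation assumption, Cammarota, Maffucci, Marinucci and Rossi \cite{CMMR} showed that the correlation between nodal length and nodal intersections with a static curve has an explicit limit, equal to $1$ for circles. Following work on the sphere \cite{MR}, they also considered the partial correlation of boundary lengths given the $L^2$ norm of the wave. They found that it is asymptotically full exactly for \emph{resonant pairs} of levels on an algebraic curve, and conjectured a similar picture for Lipschitz--Killing curvatures and critical values.

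In this paper we dispense with the separation assumption. The statement of \cite{CMMR} turns out to be false without it. Two frequencies at bounded distance modulate the wave on a macroscopic scale; the nodal length does not feel this, but the intersection number does. We prove a formula, valid at all energy levels, in which this effect is one explicit term. From it we derive a necessary and sufficient condition for the limit of \cite{CMMR} to hold. We also prove the conjecture on resonant pairs for the Lipschitz--Killing curvatures.

The main difficulty is to bound the number of short non-zero sums of four and six frequencies. For almost all $n$ there are no such sums \cite{BMW,Sar}, but we need estimates for every $n$, with a loss that depends on the multiplicity and not on $n$. We obtain them by sorting the frequencies according to a common Gaussian divisor.

\section{Background and notation}

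\subsection{Arithmetic random waves}

We identify $\Z^2$ with $\Z[i]$ and write $\Tb^2=\R^2/\Z^2$. Let $S$ be the set of positive sums of two squares. For $n\in S$ put
\[
\Lambda_n=\{\lambda\in\Z^2:|\lambda|^2=n\},\qquad \Nc=\Nc_n=|\Lambda_n|,\qquad \lambda=\sqrt n\,e^{i\theta_\lambda}.
\]
If $n_1$ is the largest divisor of $n$ composed of primes $\equiv1\pmod 4$, then $\Nc=4\tau(n_1)\ll_\epsilon n^\epsilon$, where $\tau$ is the divisor function. The Arithmetic Random Wave is
\[
T_n(x)=\frac1{\sqrt{\Nc}}\sum_{\lambda\in\Lambda_n}a_\lambda e_\lambda(x),\qquad e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle},
\]
where the $a_\lambda$ are standard complex Gaussians, independent except that $a_{-\lambda}=\overline{a_\lambda}$. We shall use the quantities
\[
\eta_n=\frac1{\Nc}\sum_{\lambda}e^{4i\theta_\lambda}\in[-1,1],\qquad
d_n=\min_{\lambda\ne\lambda'}|\lambda-\lambda'|,\qquad
\Rc_n=\sum_{\lambda\ne\lambda'}\frac1{|\lambda-\lambda'|}.
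\]
The first is usually denoted $\widehat\mu_n(4)$, and we call the last the \emph{Riesz energy}. A sequence of energy levels is \emph{$\delta$-separated} if $d_n\gg n^{1/4+\delta}$.

Let $S_6(n)$ be the number of $6$-tuples in $\Lambda_n$ with sum zero. Our error terms are
\[
\vartheta_n=\frac{\log^2\Nc}{\Nc}+\frac{S_6(n)}{\Nc^4}.
\]
Bombieri and Bourgain \cite{BB} proved $S_6(n)\ll\Nc^{7/2}$, so $\vartheta_n\ll\Nc^{-1/2}$; this is all that our limit theorems need. The recent bound $S_6(n)\ll\Nc^3$ of Xie and Zhang \cite{XZ}, which follows \cite{CDW,LY}, gives $\vartheta_n\ll\Nc^{-1}\log^2\Nc$.

Implied constants may depend on the curve, the levels and $\epsilon$, but never on $n$.

\subsection{Geometry of level sets}

We write $\mathcal A_n^u$, $\Lc_n^u$ and $\chi_n^u$ for the area, boundary length and Euler characteristic of $\{T_n\ge u\}$. Up to normalization these are its Lipschitz--Killing curvatures. The nodal length is $\Lc_n=\Lc_n^0$.

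Let $\cC$ be a smooth curve with arc-length parametrization $\gamma:[0,L]\to\Tb^2$ and $\dot\gamma=e^{i\phi}$. Let $\Zc_n(\cC)$ be the number of zeros of $T_n\circ\gamma$. We always assume that $\cC$ is of \emph{finite type}, meaning that its curvature has no zero of infinite order. This covers curves with nowhere zero curvature and all analytic curves other than segments. By van der Corput's lemma \cite[Ch.~VIII]{St} there is $\nu=\nu(\cC)>0$ such that
\begin{equation}\label{vdc}
\Big|\int_0^L h(t)e_v(\gamma(t))\,dt\Big|\ll\|h\|_{C^1}(1+|v|)^{-\nu},\qquad v\in\Z^2,
\end{equation}
and $\nu=1/2$ is admissible if the curvature does not vanish. Set
\[
\kappa_j=\frac1L\int_0^Le^{ij\phi(t)}dt,\qquad \kappa_4=\alpha+i\beta,
\]
so that $|\kappa_4|<1$. A curve with nowhere zero curvature is \emph{static} if $\kappa_2=0$, and \emph{doubly static} if also $\kappa_4=0$. In the notation of \cite{CMMR}, $\mathcal I_4'=\alpha$ and $\mathcal I_4=\frac38+\frac12|\kappa_2|^2+\frac18|\kappa_4|^2$. Define
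\[
b(\eta)=\tfrac12\big(|\kappa_2|^2+\eta\re\kappa_2^2\big),\qquad
W(\eta)=(1+\alpha\eta)^2+(\alpha+\eta)^2+\beta^2(1-\eta^2).
\]
On $[-1,1]$ we have $b\ge0$, while $W$ and $1+2\alpha\eta+\eta^2$ are bounded away from zero. It is proved in \cite{CMMR} that, for a static curve and a $\delta$-separated sequence with $\Nc_n\to\infty$ and $\eta_n\to\eta$,
\begin{equation}\label{old}
\Corr(\Lc_n,\Zc_n(\cC))\longrightarrow f_{\cC}(\eta):=\frac{1+2\alpha\eta+\eta^2}{\sqrt{(1+\eta^2)W(\eta)}}.
\end{equation}
For doubly static curves $f_\cC\equiv1$.

\subsection{Chaos expansion}\label{sec:chaos}

Let $H_j$ be the Hermite polynomials, $\varphi$ the standard Gaussian density, $\Hc_q$ the $q$-th Wiener chaos and $F[q]$ the projection of $F$ on $\Hc_q$. The Wick monomials ${:}a_{\lambda_1}\cdots a_{\lambda_q}{:}$, indexed by multisets, form an orthogonal basis of the complexification of $\Hc_q$.

Let $\partial_1,\partial_2$ be the derivatives in the orthonormal frame at angle $\pi/8$ to the axes. On $M=\Tb^2$ and on $M=[0,L]$ respectively, put
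\[
U=\Big(T_n,\frac{\partial_1T_n}{\sqrt{2\pi^2n}},\frac{\partial_2T_n}{\sqrt{2\pi^2n}},\sqrt8\Big(\frac{\partial_1^2T_n}{4\pi^2n}+\frac{T_n}2\Big)\Big),\qquad
U=\Big(T_n\circ\gamma,\frac{(T_n\circ\gamma)'}{\sqrt{2\pi^2n}}\Big).
\]
In both cases
\begin{equation}\label{U}
U_j=\Nc^{-1/2}\sum_\lambda P_j\,a_\lambda e_\lambda,
\end{equation}
where $P_j$ is a fixed trigonometric polynomial in $\theta_\lambda$ (and in $\phi(t)$, on the curve). The symmetries of $\Lambda_n$ show that $U$ is a standard Gaussian vector at each point. The angle $\pi/8$ is chosen so that $P_4=-\sqrt2\cos(2\theta_\lambda-\pi/4)$ has mean square $1$ for every $n$.

Each of our functionals has the form $F=c_F\int_M\Phi(U)$:
\[
\begin{array}{c|c|l}
F&c_F&\Phi\\ \hline
\mathcal A_n^u&1&\mathbf 1_{U_1\ge u}\\
\Lc_n^u&\sqrt{2\pi^2n}&\delta_u(U_1)\,(U_2^2+U_3^2)^{1/2}\\
\chi_n^u&2\pi^2n&\delta_u(U_1)\,\delta_0(U_2)\,|U_3|\,(u/2-U_4/\sqrt8)\\
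\Zc_n(\cC)&\sqrt{2\pi^2n}&\delta_0(U_1)\,|U_2|
\end{array}
\]
The third line is the Gauss--Bonnet identity $\chi_n^u=-\frac12\sum\operatorname{sgn}\partial_1^2T_n$, the sum being over the points where $T_n=u$ and $\partial_1T_n=0$. These points are a.s.\ non-degenerate, by Bulinskaya's lemma applied to $(U_1-u,U_2,U_3)$ and $(U_1-u,U_2,U_4-\sqrt2u)$.

For an interval or square $I\subset M$, let $F_I$ be the contribution of $I$ to $F$. It is square integrable by Lemma \ref{local} below. The Kac--Rice formula with polynomial weights \cite[Ch.~6]{AW} gives
\begin{equation}\label{chaos}
F_I[q]=c_F\int_I\Phi_q(U),
\end{equation}
where $\Phi_q$ is the part of degree $q$ of the formal Hermite expansion of $\Phi$; compare \cite{MPRW,RoW,CMR}. The terms $H_j(u)\varphi(u)H_j/j!$ of the expansion of $\delta_u$ have bounded norm, by Cram\'er's inequality. Since $\Phi$ is the product of at most two Dirac masses and a square integrable function of the other variables,
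\begin{equation}\label{coef}
\E[\Phi_q(U)^2]\ll(q+1)^2.
\end{equation}

\section{Main results}

\subsection{The correlation structure}

Close pairs of frequencies enter through
\begin{gather*}
k(\lambda,\lambda')=\frac1L\int_0^L\big(2\cos(\theta_\lambda-\phi)\cos(\theta_{\lambda'}-\phi)-1\big)\,e_{\lambda-\lambda'}(\gamma(t))\,dt,\\
\Delta_n=32\sum_{\lambda\ne\lambda'}|k(\lambda,\lambda')|^2,\qquad
V_n=W(\eta_n)+\Delta_n+32(\Nc+2)\,b(\eta_n).
\end{gather*}

\begin{theorem}\label{main}
Let $\cC$ be a curve of finite type. For all $n\in S$ with $\Nc_n$ sufficiently large,
\begin{align}
\Var(\Zc_n(\cC))&=\frac{nL^2}{32\Nc^2}\big(V_n+O(\vartheta_n)\big),\label{var}\\
\Corr(\Lc_n,\Zc_n(\cC))&=\frac{1+2\alpha\eta_n+\eta_n^2}{\sqrt{(1+\eta_n^2)V_n}}+O(\vartheta_n).\label{corr}
\end{align}
Moreover $\Corr(\Lc_n^u,\Zc_n(\cC))=O(\Nc^{-1/2})$ for each $u\ne0$.
\end{theorem}

For static curves $V_n=W(\eta_n)+\Delta_n$. This leads to the exact range of validity of \eqref{old}.

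\begin{theorem}\label{criterion}
Let $\{n\}\subset S$ be a sequence with $\Nc_n\to\infty$ and $\eta_n\to\eta$. For a given static curve, \eqref{old} holds if and only if $\Delta_n\to0$. Furthermore, the following are equivalent:
\begin{itemize}
\item[(a)] \eqref{old} holds for every static curve;
\item[(b)] \eqref{old} holds for a family of circles whose radii form a set of positive measure;
\item[(c)] $\Rc_n\to0$.
\end{itemize}
\end{theorem}

Condition (c) is very close to asking only that $d_n\to\infty$.

\begin{proposition}\label{riesz}
For all $n\in S$ and $\epsilon>0$,
\[
d_n^{-1}\le\Rc_n\ll_\epsilon d_n^{-1+\epsilon}\log\Nc_n.
\]
Outside a set $\mathfrak E\subset S$ with $O(\log^{10}x)$ elements up to $x$, we also have $\Rc_n\ll d_n^{-1/2}+(\log n)^{-1/2}$.
\end{proposition}

Thus the hypothesis $d_n\gg n^{1/4+\delta}$ can be replaced by $d_n\ge(\log\Nc_n)^{1+\epsilon}$. For sequences that avoid $\mathfrak E$, the condition $d_n\to\infty$ is necessary and sufficient for (a). Some hypothesis is needed, as the next result shows; $J_2$ is the Bessel function.

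\begin{theorem}\label{counter}
There is a sequence of energy levels $n=m^2+1$ with $\Nc_n\to\infty$ and $\eta_n\to0$ such that, for every circle $\cC_r$ of radius $r<1/2$,
\[
\Corr(\Lc_n,\Zc_n(\cC_r))\longrightarrow\frac1{\sqrt{1+256\,J_2(4\pi r)^2}}.
\]
\end{theorem}

For $r=1/4$ the limit is about $0.13$, whereas \eqref{old} would give $1$.

\subsubsection{Discussion}

\begin{remark}
In \eqref{var}, the term $nL^2b(\eta_n)/\Nc$ is the main term of \cite{RW}, where the error is $O(n\Nc^{-3/2})$. The term $W$ is the main term of \cite{RoW} for static curves and $\delta$-separated sequences. Formula \eqref{var} also gives the asymptotic variance in the two cases left open in \cite[\S1]{RoW}, where the curve is not static but $b(\eta_n)\to0$. Proposition \ref{riesz} sharpens the bound $\Rc_n\ll\Nc_n^\epsilon$ of \cite{RW}.
\end{remark}

\begin{remark}
We do not know whether the set $\mathfrak E$ is really needed, nor whether $\Rc_n$ is bounded. It would suffice to show, uniformly in $n$ and for some $c>0$, that $O(K^{1-c})$ pairs of frequencies are at distance at most $K$. This is a question on lattice points in short arcs, of the kind raised in \cite{CG}. Theorems \ref{main} and \ref{criterion} have no exceptional set.
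\end{remark}

\subsection{The partial correlation structure}

Write $F^*$ for the residual of $F$ after linear regression on $1$ and $\|T_n\|_{L^2}^2$, and put $\Corr^*(F,F')=\Corr(F^*,F'^*)$. To each Lipschitz--Killing curvature we attach a pair of polynomials in the level:
\[
\begin{array}{c|ccc}
F&\mathcal A_n^u&\Lc_n^u&\chi_n^u\\ \hline
A&H_3(u)&2u^2(u^2-4)&uH_4(u)\\
B&0&1&4u
\end{array}
\]
We call $F$ \emph{non-degenerate} if $(A,B)\ne(0,0)$. This excludes only $\chi_n^0$ and the areas at $u=0,\pm\sqrt3$. Put $D_F=2A^2+(1+\eta_n^2)B^2$.

\begin{theorem}\label{partial}
Let $F,F'$ be non-degenerate Lipschitz--Killing curvatures with pairs $(A,B)$, $(A',B')$, and let $\cC$ be a curve of finite type. For all $n\in S$ with $\Nc_n$ sufficiently large,
\begin{align*}
\Corr^*(F,F')&=\frac{2AA'+(1+\eta_n^2)BB'}{\sqrt{D_FD_{F'}}}+O(\vartheta_n),\\
\Corr^*(F,\Zc_n(\cC))&=\frac{B\,(1+2\alpha\eta_n+\eta_n^2)}{\sqrt{D_FV_n}}+O(\vartheta_n).
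\end{align*}
\end{theorem}

Call two functionals \emph{resonant} along a sequence with $\Nc_n\to\infty$ if $|\Corr^*|\to1$.

\begin{corollary}\label{resonant}
Along any sequence with $\Nc_n\to\infty$, the resonant pairs of non-degenerate Lipschitz--Killing curvatures are exactly the following:
\[
\begin{array}{ll}
(\Lc_n^u,\Lc_n^v)&\text{with }(u^2-v^2)(u^2+v^2-4)=0,\\[2pt]
(\chi_n^u,\chi_n^v)&\text{with }(u^2-v^2)(u^2+v^2-6)=0,\\[2pt]
(\chi_n^u,\Lc_n^v)&\text{with }u^4-6u^2+3=8v^2(v^2-4),\\[2pt]
(\mathcal A_n^u,\mathcal A_n^v)&\text{with any non-degenerate }u,v.
\end{array}
\]
If $\cC$ is doubly static and $\Delta_n\to0$, the non-degenerate curvatures resonant with $\Zc_n(\cC)$ are $\Lc_n^v$ for $v=0,\pm2$ and $\chi_n^u$ for $u^2=3\pm\sqrt6$. If $\Delta_n\not\to0$, there are none.
\end{corollary}

\subsubsection{Discussion}

\begin{remark}
The curve for two boundary lengths is the one found in \cite{CMMR}. The other cases confirm the conjecture made there for Lipschitz--Killing curvatures. The second chaos of these functionals was computed in \cite{CMR}, where the remainder for $\chi_n^u$ is estimated under a local moment hypothesis (Condition 2.2 there). Lemma \ref{local} makes such a hypothesis unnecessary. We do not treat critical values, the degenerate levels, or dimension three.
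\end{remark}

\subsection{Plan of the paper}

Section \ref{sec:lattice} contains the lattice point estimates. In Section \ref{sec:reduction} we reduce each functional to explicit terms in the second and fourth chaoses. Sections \ref{sec:corr} and \ref{sec:partial} deal with correlation and partial correlation. The local moment bound is proved in the Appendix.

\section{Short Sums of Frequencies}\label{sec:lattice}

\begin{proposition}\label{count}
For $n\in S$, $K\ge1$ and $\epsilon>0$,
\begin{align}
\#\{(\lambda,\lambda')\in\Lambda_n^2:0<|\lambda-\lambda'|\le K\}&\ll K^\epsilon\log\Nc,\label{c2}\\
\#\{(\lambda_j)\in\Lambda_n^4:0<|\lambda_1+\dots+\lambda_4|\le K\}&\ll K^\epsilon\Nc\log^2\Nc,\label{c4}\\
\#\{(\lambda_j)\in\Lambda_n^6:|\lambda_1+\dots+\lambda_6|\le K\}&\ll K^\epsilon S_6(n).\label{c6}
\end{align}
\end{proposition}

The proof rests on three lemmas.

\begin{lemma}\label{split}
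For $K\ge1$, the set $\Lambda_n$ can be partitioned into $O_\epsilon(K^\epsilon)$ classes, each of which is a singleton or consists of multiples of one Gaussian integer $g$ with $|g|>K$. Consequently a disc of radius $K$ contains $O_\epsilon(K^\epsilon)$ points of $\Lambda_n$.
\end{lemma}

\begin{proof}
If $n_1\le K^2$ then $\Nc\ll K^\epsilon$, and we use singletons. Otherwise let $m$ be the least divisor of $n_1$ exceeding $K^2$. For a prime $p\mid m$ we have $m/p\le K^2$, so $\tau(m)\le2\tau(m/p)\ll K^\epsilon$. By unique factorization, each $\lambda$ has a Gaussian divisor of norm $m$. Up to units there are $\tau(m)$ Gaussian integers of that norm, and this gives the partition. With $2K$ in place of $K$, each class meets a disc of radius $K$ at most once.
\end{proof}

The next lemma refines the common divisor argument of Cilleruelo and C\'ordoba \cite{CC}. For bounded $K$, the bound $O(\log n)$ is in \cite{BR}.

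\begin{lemma}\label{arcs}
For $K\ge1$, a subset of $\Lambda_n$ of diameter at most $Kn^{1/4}$ has $O_\epsilon(K^\epsilon\log\Nc)$ elements.
\end{lemma}

\begin{proof}
Write $n_1=\prod_{j\le\omega}p_j^{e_j}$ with $p_j=\pi_j\bar\pi_j$; then $\omega\le\log_2\Nc$. We first show that a set of diameter less than $n^{1/4}$ has at most $\omega+1$ elements. Let $k_j\in[0,e_j]$ be the exponent of $\pi_j$ in $\lambda$, and put
\[
\mathbf v(\lambda)=\Big((e_j-2k_j)\sqrt{(\log p_j)/e_j}\Big)_{j\le\omega}\in\R^\omega.
\]
For $0\le k,k'\le e$,
\[
e-2|k-k'|-\frac{(e-2k)(e-2k')}e=4\min(k,k')-\frac{4kk'}e\ge0.
\]
The greatest common divisor $g$ of $\lambda\ne\lambda'$ satisfies $|g|^2=n\prod p_j^{-|k_j-k_j'|}$ and $|g|\le|\lambda-\lambda'|<n^{1/4}$. Hence
\[
\langle\mathbf v(\lambda),\mathbf v(\lambda')\rangle\le\log n-2\sum_j|k_j-k_j'|\log p_j=4\log|g|-\log n<0.
\]
At most $\omega+1$ vectors of $\R^\omega$ have pairwise negative inner products, which proves the claim.

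In general, apply Lemma \ref{split} with $K^2$ in place of $K$. The part of our set in a class of multiples of $g$, divided by $g$, lies in $\Lambda_{n/|g|^2}$. Its diameter is at most $Kn^{1/4}/|g|<(n/|g|^2)^{1/4}$, so it has at most $\omega+1$ elements.
\end{proof}

\begin{lemma}\label{pairs}
Uniformly in $w\in\R^2$ and $K\ge1$, there are $O_\epsilon(K^\epsilon\log\Nc)$ pairs $(\lambda,\lambda')$ with $\lambda+\lambda'\ne0$ and $|\lambda+\lambda'-w|\le K$.
\end{lemma}

\begin{proof}
We may assume $K\le\sqrt n/4$, since otherwise $\Nc^2\ll K^\epsilon$. The sum $c=\lambda+\lambda'\neq0$ determines the pair up to order, because
\begin{equation}\label{recover}
\lambda=\frac c2\pm i\,\frac c{|c|}\sqrt{n-|c|^2/4}.
\end{equation}

Suppose $|w|>\sqrt n$, so that $|c|\ge\frac34\sqrt n$. By \eqref{recover}, $\lambda$ lies in one of two sets of diameter $O(K+K^{1/2}n^{1/4})$. Lemma \ref{arcs} leaves $O(K^\epsilon\log\Nc)$ choices for $\lambda$, and Lemma \ref{split} then leaves $O(K^\epsilon)$ choices for $\lambda'$.

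Suppose $|w|\le\sqrt n$, so that $|c|\le\frac54\sqrt n$. The point $z=\lambda\overline{\lambda'}\in\Lambda_{n^2}$ satisfies
\[
\re z=|c|^2/2-n,\qquad|\im z|=|c|\sqrt{n-|c|^2/4}.
\]
In this range both expressions are $O(\sqrt n)$-Lipschitz functions of $|c|$, and $|c|$ is confined to an interval of length $2K$. So $z$ lies in one of two sets of diameter $O(K(n^2)^{1/4})$. Since $\Nc_{n^2}\le\Nc_n^2$, Lemma \ref{arcs} shows that $z$, and therefore $|c|$, takes $O(K^\epsilon\log\Nc)$ values. For each value, $c$ lies in $\Lambda_{|c|^2}$ and in a disc of radius $K$, which leaves $O(K^\epsilon)$ choices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
The bound \eqref{c2} is the case $w=0$ of Lemma \ref{pairs}.

For \eqref{c4} we may assume $K\le\sqrt n$. Put $v=\lambda_1+\dots+\lambda_4$. Using $1/\lambda_j=\overline{\lambda_j}/n$ we find
\begin{equation}\label{identity}
(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_1+\lambda_4)=\lambda_1^2v+\lambda_1\lambda_2\lambda_3\lambda_4\,\bar v/n,
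\end{equation}
which has modulus at most $2nK$. The three factors add up to $2\lambda_1+v$, so one of them has modulus at least $\sqrt n/3$. Hence another, say $\lambda_1+\lambda_2$, has modulus at most $\sqrt{6K}\,n^{1/4}$. By Lemma \ref{arcs} there are $O(K^\epsilon\Nc\log\Nc)$ such pairs $(\lambda_1,\lambda_2)$. By Lemma \ref{pairs}, each has $O(K^\epsilon\log\Nc)$ completions with $\lambda_3+\lambda_4\ne0$. The quadruples with $\lambda_3+\lambda_4=0$ number $O(K^\epsilon\Nc\log\Nc)$, by \eqref{c2}.

For \eqref{c6} we may assume that $K$ is an integer. Let
\[
\mathsf F=\sum_{v\in\Z^2}\Big(1-\frac{|v_1|}{2K}\Big)_+\Big(1-\frac{|v_2|}{2K}\Big)_+e_v\ \ge0
\]
be the Fej\'er kernel, and let $h=\sum_\lambda e_\lambda$. The count in \eqref{c6} is at most $4\int_{\Tb^2}h^6\mathsf F$. Write $h=h_1+\dots+h_J$, with $J\ll K^\epsilon$, according to Lemma \ref{split} with parameter $3K$. The non-zero frequencies of $|h_j|^6$ have modulus greater than $3K$, so they lie outside the spectrum of $\mathsf F$. Thus $\int|h_j|^6\mathsf F=\int|h_j|^6\le S_6(n)$. The triangle inequality in $L^6(\mathsf F\,dx)$ gives $\int h^6\mathsf F\le J^6S_6(n)$.
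\end{proof}

\begin{proof}[Proof of Proposition \ref{riesz}]
Summing \eqref{c2} over dyadic ranges gives
\begin{equation}\label{tail}
\sum_{|\lambda-\lambda'|\ge K}|\lambda-\lambda'|^{-1}\ll K^{-1+\epsilon}\log\Nc\qquad(K\ge1),
\end{equation}
and the first assertion follows.

Let $\mathfrak E$ consist of $n=1$ and of those $n$ for which $|\lambda-\lambda'|$ takes two distinct values in $(0,\log^2n]$. Let $n\notin\mathfrak E$. The pairs at distance $d_n$ number at most $2\Nc_{d_n^2}\ll d_n^{1/2}$. All other pairs are at distance greater than $\log^2n$, and by \eqref{tail} they contribute $O((\log n)^{-1/2})$ to $\Rc_n$.

It remains to count $\mathfrak E$. If $h=|\lambda-\lambda'|^2$ then $h(4n-h)=(2\im\lambda\overline{\lambda'})^2$. So for $1<n\le x$ in $\mathfrak E$ there are positive integers $h_1\ne h_2$, both at most $\log^4x$, and integers $y_j$ with $y_j^2=h_j(4n-h_j)$. Eliminating $n$ gives
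\[
(h_2y_1)^2-h_1h_2\,y_2^2=h_1h_2^2(h_2-h_1)=:m\ne0.
\]
For fixed $h_1,h_2$ this equation has $O(\tau(|m|)\log x)$ solutions of size $O(x)$. If $h_1h_2$ is a square, this is clear by factoring. Otherwise $\mathbb Q(\sqrt{h_1h_2})$ has at most $\tau(|m|)$ ideals of norm $|m|$. Each has $O(\log x)$ generators with both conjugates $O(x)$, because the fundamental unit is at least $(1+\sqrt5)/2$. Finally, $\tau(|m|)\ll\log x$, there are at most $\log^8x$ pairs $(h_1,h_2)$, and $(h_1,y_1)$ determines $n$.
\end{proof}

\section{Reduction to the Second and Fourth Chaoses}\label{sec:reduction}

Let $\Lambda^+$ contain one point from each pair $\pm\lambda$. The variables $\xi_\lambda=|a_\lambda|^2-1$, $\lambda\in\Lambda^+$, are independent and centred, with variance $1$. Put $z_\lambda=(1,e^{2i\theta_\lambda})\in\R\times\mathbb C$ and
\[
(X,Y)=\sqrt{2/\Nc}\sum_{\lambda\in\Lambda^+}\xi_\lambda z_\lambda,\qquad\text{so that}\qquad\|T_n\|_{L^2}^2=1+\sqrt{2/\Nc}\,X.
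\]
The covariance matrix of $(X,\re Y,\im Y)$ is $\Sigma=\operatorname{diag}(1,\frac{1+\eta_n}2,\frac{1-\eta_n}2)$. For a real quadratic form $\Q$ in $(x,y)\in\R\times\mathbb C$, with polar form $\Q(\cdot,\cdot)$, define
\[
[\Q]=\frac2{\Nc}\sum_{\lambda\ne\lambda'\in\Lambda^+}\Q(z_\lambda,z_{\lambda'})\,\xi_\lambda\xi_{\lambda'}\in\Hc_4.
\]
If $G$ is a centred Gaussian vector with covariance $\Sigma$, then
\begin{equation}\label{gauss}
\E\big([\Q][\Q']\big)=\frac8{\Nc^2}\sum_{\lambda\ne\lambda'}\Q(z_\lambda,z_{\lambda'})\Q'(z_\lambda,z_{\lambda'})=\Cov(\Q(G),\Q'(G))+O\Big(\frac{\|\Q\|\|\Q'\|}{\Nc}\Big).
\end{equation}
Indeed, after the diagonal is restored the middle expression equals $2\operatorname{tr}(\Q\Sigma\Q'\Sigma)$. We shall use the form
\[
\Q_\cC=8x\re(\bar\kappa_2y)+|y|^2+\re(\bar\kappa_4y^2).
\]

\begin{proposition}\label{structure}
Each of the four functionals can be written as
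\[
F=\E F+\sqrt{\frac2\Nc}\,\ell_F(X,Y)+\frac2\Nc[\Q_F]+O_F+R_F,\qquad\E R_F^2\ll\frac{c_F^2\vartheta_n}{\Nc^2},
\]
where $R_F$ is orthogonal to $\Hc_0$, to $\Hc_2$ and to every $[\Q]$. The forms $\ell_F$, $\Q_F$ are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
F&\ell_F&\Q_F\\ \hline
\mathcal A_n^u&\frac12u\varphi(u)\,x&\frac18\varphi(u)\,(Ax^2-B|y|^2)\\
\Lc_n^u&\frac\pi2\sqrt{n/2}\,u^2e^{-u^2/2}\,x&\frac\pi{16}\sqrt{n/2}\,e^{-u^2/2}(Ax^2-B|y|^2)\\
\chi_n^u&\frac\pi2nu(u^2-1)\varphi(u)\,x&\frac\pi8n\varphi(u)\,(Ax^2-B|y|^2)\\
\Zc_n(\cC)&\frac12\sqrt{2n}\,L\re(\bar\kappa_2y)&-\frac1{16}\sqrt{2n}\,L\,\Q_\cC
\end{array}
\]
We have $O_F=0$ for the Lipschitz--Killing curvatures. For $F=\Zc_n(\cC)$,
\[
O_F=\frac{\sqrt{2n}\,L}{2\Nc}\sum_{\lambda\ne\lambda'\in\Lambda_n}k(\lambda,\lambda')\,a_\lambda\overline{a_{\lambda'}},\qquad\E O_F^2=\frac{nL^2}{32\Nc^2}\Delta_n,
\]
and $O_F\in\Hc_2$ is orthogonal to every $\xi_\lambda$.
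\end{proposition}

\begin{proof}
By \eqref{U} and \eqref{chaos},
\begin{equation}\label{wick}
F[q]=c_F\Nc^{-q/2}\sum_{\lambda_1,\dots,\lambda_q}C(\lambda_1,\dots,\lambda_q)\,{:}a_{\lambda_1}\cdots a_{\lambda_q}{:}
\end{equation}
with $C$ symmetric. Write $v=\lambda_1+\dots+\lambda_q$. On the torus, $C$ vanishes unless $v=0$. On the curve, \eqref{vdc} gives $C\ll_q(1+|v|)^{-\nu}$.

\medskip\noindent\emph{Step 1: odd chaoses.} All $\lambda\in\Lambda_n$ are divisible by exactly the same power of $1+i$, so $v\ne0$ when $q$ is odd. Hence the Lipschitz--Killing curvatures have no odd chaos. Neither does $\Zc_n(\cC)$, which is an even function of $T_n$.

\medskip\noindent\emph{Step 2: the terms with $v=0$ and $q=2,4$.} By \eqref{identity}, a quadruple with $v=0$ consists of two opposite pairs, as observed by Zygmund \cite{Zy}. So the Wick monomials in question are
\[
\xi_\lambda,\qquad\xi_\lambda\xi_{\lambda'}\ \ (\lambda\ne\lambda'),\qquad\zeta_\lambda=|a_\lambda|^4-4|a_\lambda|^2+2,
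\]
with indices in $\Lambda^+$; here $\E\zeta_\lambda^2=4$. Let $\Psi(w)$ be the mean of $F$ when each $a_\lambda$, $\lambda\in\Lambda^+$, is given variance $w_\lambda$. Differentiating the density $\prod(\pi w_\lambda)^{-1}e^{-|a_\lambda|^2/w_\lambda}$ at $w\equiv1$ gives
\[
\E[F\xi_\lambda]=\partial_\lambda\Psi,\qquad\E[F\xi_\lambda\xi_{\lambda'}]=\partial_\lambda\partial_{\lambda'}\Psi,\qquad\E[F\zeta_\lambda]=\partial_\lambda^2\Psi.
\]
Put $(s,y)=\frac2\Nc\sum w_\lambda z_\lambda$. The modified field is stationary with variance $s$, and its derivative in the direction $e^{i\psi}$ has variance $2\pi^2ns\,\sigma(\psi)^2$, where
\[
\sigma(\psi)=\sqrt{1+\re(e^{-2i\psi}y)/s}.
\]
The Kac--Rice and Gaussian kinematic formulae \cite{AT,AW} give, for $\mathcal A_n^u$, $\Lc_n^u$, $\chi_n^u$ and $\Zc_n(\cC)$ respectively,
\begin{align*}
\Psi&=\int_{u/\sqrt s}^\infty\varphi,&
\Psi&=\pi\sqrt{n/2}\;e^{-u^2/2s}\int_0^{2\pi}\sigma(\psi)\frac{d\psi}{2\pi},\\
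\Psi&=\pi n\sqrt{1-\frac{|y|^2}{s^2}}\;\frac u{\sqrt s}\,\varphi\Big(\frac u{\sqrt s}\Big),&
\Psi&=\sqrt{2n}\int_0^L\sigma(\phi(t))\,dt.
\end{align*}
Set $s=1+x$. Up to terms of third order in $(x,y)$,
\begin{align*}
\sigma(\psi)&=1+\tfrac12(1-x)\re(e^{-2i\psi}y)-\tfrac1{16}\big(|y|^2+\re(e^{-4i\psi}y^2)\big),\\
e^{-u^2/2s}&=e^{-u^2/2}\big(1+\tfrac12u^2x+\tfrac18u^2(u^2-4)x^2\big),\\
s^{-1/2}e^{-u^2/2s}&=e^{-u^2/2}\big(1+\tfrac12H_2(u)x+\tfrac18H_4(u)x^2\big),\\
\textstyle\int_{u/\sqrt s}^\infty\varphi&=\textstyle\int_u^\infty\varphi+\varphi(u)\big(\tfrac12ux+\tfrac18H_3(u)x^2\big).
\end{align*}
Thus $\ell_F$ and $\Q_F$ are the linear and quadratic parts of $\Psi$. By the chain rule, $\partial_\lambda\Psi=\frac2\Nc\ell_F(z_\lambda)$ and $\partial_\lambda\partial_{\lambda'}\Psi=\frac8{\Nc^2}\Q_F(z_\lambda,z_{\lambda'})$. The terms under consideration therefore add up to
\[
\sqrt{\frac2\Nc}\,\ell_F(X,Y)+\frac2\Nc[\Q_F]+\frac2{\Nc^2}\sum_{\lambda\in\Lambda^+}\Q_F(z_\lambda)\zeta_\lambda.
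\]
The last sum has variance $O(c_F^2\Nc^{-3})$, and we put it in $R_F$.

\medskip\noindent\emph{Step 3: the terms with $v\ne0$ and $q=2,4$.} These occur only for $F=\Zc_n(\cC)$. Here $\Phi_2=(U_2^2-U_1^2)/(2\pi)$, $P_1=1$ and $P_2=i\sqrt2\cos(\theta_\lambda-\phi)$, so the terms with $q=2$ add up to $O_F$. Since $k(-\lambda',-\lambda)=k(\lambda,\lambda')$, Wick's formula gives
\[
\E O_F^2=\frac{nL^2}{2\Nc^2}\cdot2\sum_{\lambda\ne\lambda'}|k(\lambda,\lambda')|^2,
\]
as claimed. By \eqref{wick} and a dyadic summation of \eqref{c4}, the terms with $q=4$ have variance
\[
\ll\frac{c_F^2}{\Nc^4}\sum_{v\ne0}|\lambda_1+\dots+\lambda_4|^{-2\nu}\ll\frac{c_F^2\log^2\Nc}{\Nc^3}.
\]
We put them in $R_F$.

\medskip\noindent\emph{Step 4: the chaoses of order at least six.} We use the division into singular and regular cells from \cite{ORW,DNPR}. Let $\varrho(x,x')$ be the Hilbert--Schmidt norm of the matrix $\E[U(x)U(x')^{\mathsf T}]$. By \eqref{U} it is $O(\sqrt n)$-Lipschitz. We can therefore partition $M$ into equal cells, of side comparable to $n^{-1/2}$ and diameter at most $n^{-1/2}$, so that $\varrho$ varies by at most $1/4$ on each product $I\times I'$. Let $\widetilde F_I=\sum_{q\ge6}F_I[q]$. We claim that
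\begin{equation}\label{cells}
|\E\widetilde F_I\widetilde F_{I'}|\ll c_F^2\iint_{I\times I'}\varrho^6.
\end{equation}
If $\varrho>1/2$ somewhere on $I\times I'$, then $\varrho>1/4$ throughout, and \eqref{cells} follows from the Cauchy--Schwarz inequality and Lemma \ref{local}. Otherwise we use \eqref{chaos}. Wick's formula and \eqref{coef} give
\[
|\E[\Phi_q(U(x))\Phi_q(U(x'))]|\le\varrho^q\,\E[\Phi_q(U)^2]\ll q^2\varrho^q,
\]
and the sum over $q\ge6$ is $O(\varrho^6)$. This proves \eqref{cells}.

Each entry of the matrix is real and equals $\Nc^{-1}\sum_\lambda P_j\overline{P_{j'}}\,e_\lambda(x)\overline{e_\lambda(x')}$. We expand its sixth power and integrate over $M\times M$. On the torus the result is $O(S_6(n)\Nc^{-6})$. On the curve, \eqref{vdc} in each variable and \eqref{c6} give
\[
\iint\varrho^6\ll\Nc^{-6}\sum_{\lambda_1,\dots,\lambda_6}(1+|\lambda_1+\dots+\lambda_6|)^{-2\nu}\ll S_6(n)\Nc^{-6}.
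\]
Summing \eqref{cells} over the cells shows that $\sum_{q\ge6}F[q]$ has variance $O(c_F^2S_6(n)\Nc^{-6})$. This is the last piece of $R_F$. The orthogonality statements hold because distinct Wick monomials are orthogonal.
\end{proof}

\section{The Correlation Structure}\label{sec:corr}

Write $G=(G_0,G_1+iG_2)$, with independent coordinates of variances $1$ and $\frac{1\pm\eta_n}2$. Then
\[
\Q_\cC(G)=8G_0(G_1\re\kappa_2+G_2\im\kappa_2)+(1+\alpha)G_1^2+(1-\alpha)G_2^2+2\beta G_1G_2.
\]
Put $\Q_{A,B}=Ax^2-B|y|^2$. The variables $G_jG_{j'}$, $j\le j'$, are uncorrelated, and we obtain
\begin{equation}\label{three}
\begin{aligned}
\Var\Q_\cC(G)&=64\,b(\eta_n)+W(\eta_n),\\
\Cov(\Q_{A,B}(G),-\Q_\cC(G))&=B(1+2\alpha\eta_n+\eta_n^2),\\
\Cov(\Q_{A,B}(G),\Q_{A',B'}(G))&=2AA'+(1+\eta_n^2)BB'.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{structure} to $\Zc_n(\cC)$. The four random terms are orthogonal. Since $\E[\re(\bar\kappa_2Y)^2]=b(\eta_n)$, formulas \eqref{gauss} and \eqref{three} show that their variances are $nL^2/(32\Nc^2)$ times
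\[
32\Nc\,b(\eta_n),\qquad64\,b(\eta_n)+W(\eta_n)+O(\Nc^{-1}),\qquad\Delta_n,\qquad O(\vartheta_n).
\]
This proves \eqref{var}.

For the nodal length, $\ell_F=0$ and $(A,B)=(0,1)$. Put $c=\pi\sqrt{n/2}/(8\Nc)$ and $c'=\sqrt{2n}\,L/(8\Nc)$. The two remainders are correlated only with each other, so
\begin{align*}
\Var(\Lc_n)&=c^2\big(1+\eta_n^2+O(\vartheta_n)\big),\\
\Cov(\Lc_n,\Zc_n(\cC))&=cc'\big(1+2\alpha\eta_n+\eta_n^2+O(\vartheta_n)\big).
\end{align*}
As $\Var(\Zc_n(\cC))=c'^2(V_n+O(\vartheta_n))$ and $V_n\gg1$, we obtain \eqref{corr}.

For $u\ne0$ we have $\Var(\Lc_n^u)\gg n/\Nc$. The second chaos of $\Lc_n^u$ is a multiple of $X$, which is uncorrelated with $\Zc_n(\cC)$, and the rest of $\Lc_n^u$ has variance $O(n/\Nc^2)$. The last assertion follows by the Cauchy--Schwarz inequality.
\end{proof}

For the two remaining theorems we compute $\Delta_n$ for a circle $\cC_r$. The amplitude in $k(\lambda,\lambda')$ equals
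\[
\cos(\theta_\lambda+\theta_{\lambda'}-2\phi)-\frac{|\lambda-\lambda'|^2}{2n}.
\]
Modulo $2\pi$ we have $2\arg(\lambda-\lambda')=\theta_\lambda+\theta_{\lambda'}+\pi$, and $2\phi=2\psi+\pi$, where $\psi$ is the polar angle on the circle. Bessel's integral gives
\[
|k(\lambda,\lambda')|=\Big|J_2(z)+\frac{|\lambda-\lambda'|^2}{2n}J_0(z)\Big|,\qquad z=2\pi r|\lambda-\lambda'|.
\]
As $J_0(z),J_2(z)\ll z^{-1/2}$, it follows that
\begin{equation}\label{circle}
\Delta_n(\cC_r)=32\sum_{\lambda\ne\lambda'}J_2(2\pi r|\lambda-\lambda'|)^2+O_r(\Nc^2n^{-1/2}).
\end{equation}
The error tends to zero as $n\to\infty$.

\begin{proof}[Proof of Theorem \ref{criterion}]
For a static curve, \eqref{corr} reads
\begin{equation}\label{damp}
\Corr(\Lc_n,\Zc_n(\cC))=f_\cC(\eta_n)\Big(1+\frac{\Delta_n}{W(\eta_n)}\Big)^{-1/2}+o(1).
\end{equation}
Since $f_\cC(\eta)>0$, the first assertion follows. By \eqref{vdc} with $\nu=1/2$ we have $\Delta_n\ll\Rc_n$, so (c) implies (a). Clearly (a) implies (b).

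Assume (b). The sum in \eqref{circle} then tends to zero for all $r$ in a set of positive measure. By Egorov's theorem it does so uniformly on a compact set $E\subset(0,\infty)$ of positive measure. The function
\[
t\longmapsto t\int_EJ_2(2\pi rt)^2\,dr
\]
is continuous and positive on $[1,\infty)$. By the asymptotics of $J_2$ and the Riemann--Lebesgue lemma, it tends to $\int_E(2\pi^2r)^{-1}dr>0$ as $t\to\infty$. It is therefore bounded below by a positive constant. Integrating the sum in \eqref{circle} over $E$ gives $\Rc_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Hecke's theorem on the equidistribution of Gaussian primes, there are infinitely many primes $p_1,p_2,\ldots\equiv1\pmod4$ with $|\eta_{p_j}|\le1/2$. Fix $j$. The Chinese remainder theorem gives an arithmetic progression of integers $m$ for which each of $p_1,\dots,p_j$ divides $n=m^2+1$ exactly once. For these $n$ we have $\Nc_n\ge2^j$, and $|\eta_n|\le2^{-j}$ because $n\mapsto\eta_n$ is multiplicative. There are $\gg_j\sqrt x$ of them up to $x$, so we can choose a large one outside the set $\mathfrak E$ constructed in the proof of Proposition \ref{riesz}. Letting $j\to\infty$ defines the sequence.

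The points $(\pm m,\pm1)$ and $(\pm1,\pm m)$ give eight ordered pairs at distance $2$, and there are no others. As $n\notin\mathfrak E$, all remaining pairs are at distance greater than $\log^2n$. By \eqref{tail} and \eqref{circle}, $\Delta_n(\cC_r)\to256\,J_2(4\pi r)^2$. For a circle $f_\cC\equiv1$ and $W(0)=1$, so \eqref{damp} completes the proof.
\end{proof}

\section{The Partial Correlation Structure}\label{sec:partial}

\begin{proof}[Proof of Theorem \ref{partial}]
Regressing on $1$ and $\|T_n\|_{L^2}^2$ amounts to projecting on $1$ and $X$. By Proposition \ref{structure}, a Lipschitz--Killing curvature has residual
\[
F^*=c\,[\Q_{A,B}]+R_F,\qquad\E R_F^2\ll c^2\vartheta_n,
\]
where $c>0$ is comparable to $c_F/\Nc$. On the other hand $\Zc_n(\cC)^*=\Zc_n(\cC)-\E\Zc_n(\cC)$, and $F^*$ is orthogonal to $\Hc_2$. Both formulas now follow from \eqref{gauss}, \eqref{three} and \eqref{var}, since $D_F$ and $V_n$ are bounded away from zero.
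\end{proof}

\begin{proof}[Proof of Corollary \ref{resonant}]
We have
\[
D_FD_{F'}-\big(2AA'+(1+\eta_n^2)BB'\big)^2=2(1+\eta_n^2)(AB'-A'B)^2.
\]
So $F$ and $F'$ are resonant if and only if $AB'=A'B$. Substituting the values of $A$ and $B$, with $H_4(u)=u^4-6u^2+3$, gives the list.

For a doubly static curve, $\alpha=0$ and $V_n=1+\eta_n^2+\Delta_n$. Hence
\[
\Corr^*(F,\Zc_n(\cC))^2=\frac{(1+\eta_n^2)B^2}{2A^2+(1+\eta_n^2)B^2}\cdot\frac{1+\eta_n^2}{1+\eta_n^2+\Delta_n}+o(1).
\]
This tends to $1$ if and only if $A=0$ and $\Delta_n\to0$.
\end{proof}

\appendix
\section{Proof of the local moment bound}

The first argument below is that of Nualart and Wschebor \cite{NW}. For polynomial approximation and B\'ezout's theorem as a route to moment bounds, see also \cite{GS}.

\begin{lemma}\label{local}
Let $F$ be one of the four functionals, and let $I\subset M$ be an interval or square of side comparable to $n^{-1/2}$ and diameter at most $n^{-1/2}$. Then $\E F_I^2\ll c_F^2|I|^2$, uniformly in $n\in S$ and $I$.
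\end{lemma}

\begin{proof}
For the area this is trivial.

\medskip\noindent\emph{Intersections and length.} Let $g$ be the restriction of $T_n$ to an arc of $\cC$, or to a segment, of length at most $n^{-1/2}$, rescaled to $[0,1]$. Each $g(t)$ is standard Gaussian, and $\E\sup|g^{(8)}|\ll1$ by Sobolev's inequality. Suppose that $g-u$ has at least $8j$ zeros. Then one of the $j$ intervals $[i/j,(i+1)/j]$ contains eight of them, and Rolle's theorem gives $|g(i/j)-u|\le j^{-8}\sup|g^{(8)}|$. The probability of this is at most
\[
\mathbb P\big(\sup|g^{(8)}|>j^4\big)+\sum_{i<j}\mathbb P\big(|g(i/j)-u|\le j^{-4}\big)\ll j^{-3}.
\]
So the number of zeros is bounded in $L^2$, which settles the case $F=\Zc_n(\cC)$. The length of $\{T_n=u\}\cap I$ is at most the integral of its numbers of intersections with the horizontal and vertical sections of $I$. By Minkowski's inequality it is $O(n^{-1/2})$ in $L^2$, as required.

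\medskip\noindent\emph{Euler characteristic.} Fix $x_0\in I$ and put $g(x)=T_n(x_0+x/\sqrt n)$ and $\Gamma=(g-u,\partial_1g)$. It suffices to bound in $L^2$ the number $Z$ of zeros of $\Gamma$ in the unit disc $\mathbb D$. Put
\[
\mathsf M=1+\sum_{\mathbf j\in\mathbb N^2}10^{-|\mathbf j|}\sup_{2\mathbb D}|\partial^{\mathbf j}g|.
\]
Since $\Var(\partial^{\mathbf j}g(x))\le(2\pi)^{2|\mathbf j|}$, Sobolev's inequality gives $\E\mathsf M\ll1$.

Let $m$ be a large integer and $\varepsilon=e^{-m}$. The density of $\Gamma(x)$ is bounded, so by the Kac--Rice formula the mean number of zeros in $\mathbb D$ with $|\det\Gamma'|\le\varepsilon$ is $O(\varepsilon)$. Hence, outside an event of probability $O(\varepsilon^{1/8})$, there is no such zero and $\mathsf M\le\varepsilon^{-1/8}$.

In that case $\|(\Gamma')^{-1}\|\ll\varepsilon^{-9/8}$ at each zero in $\mathbb D$, and $\|\Gamma''\|\ll\varepsilon^{-1/8}$ on $2\mathbb D$. By the quantitative inverse function theorem, the discs of radius $\varepsilon^2$ about these zeros are disjoint. Moreover, any map within $O(\varepsilon^4)$ of $\Gamma$ in $C^1(2\mathbb D)$ has a non-degenerate zero in each of them. The Taylor polynomial $P$ of $g$ of degree $m$ satisfies, for an absolute constant $C$,
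\[
\|g-P\|_{C^2(2\mathbb D)}\le\mathsf M\,C^m/(m-1)!\le\varepsilon^4.
\]
So $(P-u,\partial_1P)$ has at least $Z$ non-degenerate zeros, and B\'ezout's theorem gives $Z\le m^2$. We conclude that $\mathbb P(Z>m^2)\ll e^{-m/8}$, and therefore $\E Z^2\ll1$.
\end{proof}

\begin{thebibliography}{CMMR23}
\small
\bibitem[AT07]{AT} R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.
\bibitem[AW09]{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.
\bibitem[BB15]{BB} E. Bombieri and J. Bourgain, A problem on sums of two squares, \emph{Int. Math. Res. Not.} (2015).
\bibitem[BMW20]{BMW} J. Benatar, D. Marinucci and I. Wigman, Planck-scale distribution of nodal length of arithmetic random waves, \emph{J. Anal. Math.} 141 (2020).
\bibitem[BR15]{BR} J. Bourgain and Z. Rudnick, Nodal intersections and $L^p$ restriction theorems on the torus, \emph{Israel J. Math.} 207 (2015).
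\bibitem[CC92]{CC} J. Cilleruelo and A. C\'ordoba, Trigonometric polynomials and lattice points, \emph{Proc. Amer. Math. Soc.} 115 (1992).
\bibitem[CDW26]{CDW} A. Cushman, C. Demeter and S. Wu, Near optimal three-fold additive energy bound for points on convex curves, arXiv:2608.12316.
\bibitem[CG07]{CG} J. Cilleruelo and A. Granville, Lattice points on circles, squares in arithmetic progressions and sumsets of squares, in \emph{Additive Combinatorics}, CRM Proc. Lecture Notes 43, 2007.
\bibitem[CMMR23]{CMMR} V. Cammarota, R.~W. Maffucci, D. Marinucci and M. Rossi, Correlation structure and resonant pairs for arithmetic random waves, arXiv:2312.13166.
\bibitem[CMR20]{CMR} V. Cammarota, D. Marinucci and M. Rossi, Lipschitz--Killing curvatures for arithmetic random waves, arXiv:2010.14165.
\bibitem[DNPR19]{DNPR} F. Dalmao, I. Nourdin, G. Peccati and M. Rossi, Phase singularities in complex arithmetic random waves, \emph{Electron. J. Probab.} 24 (2019).
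\bibitem[GS24]{GS} L. Gass and M. Stecconi, The number of critical points of a Gaussian field: finiteness of moments, \emph{Probab. Theory Related Fields} 190 (2024).
\bibitem[KKW13]{KKW} M. Krishnapur, P. Kurlberg and I. Wigman, Nodal length fluctuations for arithmetic random waves, \emph{Ann. of Math.} 177 (2013).
\bibitem[LY26]{LY} Z.~K. Li and P.-L. Yung, An improved high-low method for the parabola, arXiv:2609.33949.
\bibitem[MPRW16]{MPRW} D. Marinucci, G. Peccati, M. Rossi and I. Wigman, Non-universality of nodal length distribution for arithmetic random waves, \emph{Geom. Funct. Anal.} 26 (2016).
\bibitem[MR19]{MR} D. Marinucci and M. Rossi, On the correlation between nodal and boundary lengths for random spherical harmonics, arXiv:1902.05750.
\bibitem[NW91]{NW} D. Nualart and M. Wschebor, Int\'egration par parties dans l'espace de Wiener et approximation du temps local, \emph{Probab. Theory Related Fields} 90 (1991).
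\bibitem[ORW08]{ORW} F. Oravecz, Z. Rudnick and I. Wigman, The Leray measure of nodal sets for random eigenfunctions on the torus, \emph{Ann. Inst. Fourier} 58 (2008).
\bibitem[RoW18]{RoW} M. Rossi and I. Wigman, Asymptotic distribution of nodal intersections for arithmetic random waves, \emph{Nonlinearity} 31 (2018).
\bibitem[RuW16]{RW} Z. Rudnick and I. Wigman, Nodal intersections for random eigenfunctions on the torus, \emph{Amer. J. Math.} 138 (2016).
\bibitem[Sar20]{Sar} A. Sartori, Spectral quasi correlations and phase-transitions for the nodal length of arithmetic random waves, arXiv:2005.04698.
\bibitem[Ste93]{St} E.~M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem[XZ26]{XZ} G. Xie and C. Zhang, Sharp bounds for toral eigenfunctions and threefold additive energy on circles, arXiv:2610.37423.
\bibitem[Zyg74]{Zy} A. Zygmund, On Fourier coefficients and transforms of functions of two variables, \emph{Studia Math.} 50 (1974).
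\end{thebibliography}

\end{document}
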